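\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathsf{\Gamma}}
\newcommand{\D}{\mathsf{\Delta}}
\newcommand{\Th}{\mathsf{\Theta}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ep}{\epsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Atomic generators for the homology of graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seven atomic graphs generate the second homology of the unordered configuration spaces of every graph: the three known from the planar case, together with four graphs obtained from $\K_{3,4}$ by splitting vertices. For planar graphs, we prove that finitely many atomic graphs suffice in each homological degree. No finite list serves in all degrees at once; in particular, a conjecture of An and Knudsen fails in every degree greater than two.
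\end{abstract}

\maketitle

\section{Introduction}

Homology classes in the configuration spaces of a large graph tend to come from small pieces of it. Write $B_k(\G)$ for the space of $k$ unordered distinct points in the graph $\G$, and $B(\G)$ for the disjoint union over all $k$. Edge stabilization makes $H_i(B(\G))$ a module over the polynomial ring $\Z[E]$ on the edges \cite{ADK2}. We say that a class \emph{arises from} $\D$ if it lies in the image of $H_*(B(\D))$ under a topological embedding $\D\to\G$. The problem is to find graphs, independent of $\G$, from which a generating set arises.

In degree $1$, loops and stars suffice, by work of Ko--Park \cite{KP}. In degree $2$, An--Knudsen \cite{AK} showed that products of these, together with the theta class of \cite{CL,WG}, suffice when $\G$ is planar, but not in general. They asked which generators are missing. Our first result supplies them.

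\begin{theorem}\label{thm:two}
For every graph $\G$, the $\Z[E]$-module $H_2(B(\G))$ is generated by toric classes, theta classes, and quad classes.
\end{theorem}

Quad classes arise from four graphs $\Q_0,\dots,\Q_3$, none of which can be omitted (Section \ref{sec:generators}). Each contracts onto $\K_{3,4}$, so the conclusion of \cite[Thm. 1.1]{AK} holds for every graph without a $\K_{3,4}$ minor. For two particles, Theorem \ref{thm:two} is due to van der Holst--Norine--Thomas \cite{HNT}. We use their result, and our contribution is that larger numbers of particles require nothing further.

An--Knudsen also conjectured that, for planar $\G$, every $H_i(B(\G))$ is generated by classes arising from disjoint unions of cycle, star, and theta graphs \cite[Conj. 1.2]{AK}. These graphs have at most two essential vertices, so our second result disproves the conjecture for every $i\geq3$.

\begin{theorem}\label{thm:necklace}
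For every $n\geq2$, there are a planar graph $\N_n$, with $n$ vertices and $3n-2$ edges, and a class in $H_n(B_{2n-1}(\N_n))$ lying outside the $\Z[E]$-submodule generated by the classes arising from graphs whose components all have fewer than $n$ essential vertices.
\end{theorem}

Thus, new atoms appear in every degree. Our third result is that only finitely many do.

\begin{theorem}\label{thm:finite}
For every $i\geq0$, there is a finite set $\mathcal A_i$ of planar graphs such that, for every planar graph $\G$, the $\Z[E]$-module $H_i(B(\G))$ is generated by classes arising from members of $\mathcal A_i$.
\end{theorem}

This proves, for planar graphs and uniformly in the number of particles, the unordered form of the universal finite generation conjecture of Knudsen--Ramos \cite{KR}. Earlier results cover low degrees \cite{KP,AK} and special families, such as trees with loops \cite{CL} and cographs \cite{KR}. The route to the general conjecture proposed in \cite{KR} passes through the categorical graph minor conjecture. Ai--Shi \cite{AS} recently disproved that conjecture, already for planar graphs, and their substitute for it does not apply to configuration spaces.

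The uniformity comes from the following bound, which is sharp for a disjoint union of $i$ copies of the star with three edges. Related stable range questions are studied in \cite{AKim}.

\begin{theorem}\label{thm:weight}
For every graph $\G$, the $\Z[E]$-module $H_i(B(\G))$ is generated by the groups $H_i(B_k(\G))$ with $k\leq 2i$.
\end{theorem}

\subsection{Questions} The following problems are not resolved here.
\begin{enumerate}
\item \emph{Non-planar graphs}. Does the analogue of Theorem \ref{thm:finite} hold for all graphs when $i\geq3$? Planarity enters our proof only in Section \ref{sec:finding}.
\item \emph{Explicit lists}. We obtain no bound on the members of $\mathcal A_i$. What is a minimal choice of $\mathcal A_3$?
\end{enumerate}

\subsection{Strategy and outline}
After the background of Sections \ref{sec:prelim} and \ref{sec:generators}, Section \ref{sec:two} proves Theorem \ref{thm:two}. We follow the induction on the first Betti number used in \cite{AK}, but we treat separately the classes involving only two particles, which turn out to account for all of the dependence on planarity. Section \ref{sec:necklace} proves Theorem \ref{thm:necklace} by writing down a cycle. Section \ref{sec:weight} proves Theorem \ref{thm:weight} by adapting the approximation method of Derksen--Sidman \cite{DS}.

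Theorem \ref{thm:finite} rests on the notion of a telescope, a sequence of layers in a graph, each a minor of the next. Shifting every layer forward would vacate the first, except that the last has nowhere to go. Section \ref{sec:telescopes} shows that, for boundedly many particles, such a shift nevertheless exists on chains. The tool is borrowed from proof complexity \cite{BP,dR}. Section \ref{sec:finding} finds a long telescope in every large planar graph.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and recalls the chain models that we use.

\subsection{Conventions on graphs}
Outside of Section \ref{sec:finding}, graphs are finite. Self-loops and multiple edges are allowed. We exclude isolated vertices, except where they result from deleting edges in Section \ref{sec:telescopes}. A half-edge $h$ has a vertex $v(h)$ and an edge $e(h)$, and a vertex is essential if its valence is at least $3$. The graph $\Th_n$ consists of two vertices joined by $n$ edges. Homology has integer coefficients.

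\subsection{The \'Swi\k{a}tkowski complex}
Let $C(\G)$ be the chain complex with the vertices and edges as a basis in degree $0$, the half-edges as a basis in degree $1$, and $\partial h=e(h)-v(h)$. A path from $x$ to $y$ determines a chain in $C(\G)$ with boundary $y-x$, which we denote by the same symbol. Let $\mathcal K(\G)$ be the differential graded algebra that is polynomial on the vertices and edges and exterior on the half-edges. The \emph{weight} of a monomial is its number of factors. The generator $v$ and the half-edges with $v(h)=v$ are said to be \emph{at} $v$.

The \emph{\'Swi\k{a}tkowski complex} $S(\G)\subseteq\mathcal K(\G)$ is spanned by the monomials with at most one factor at each vertex. There is a natural isomorphism of $\Z[E]$-modules $H_*(B(\G))\cong H_*(S(\G))$, under which weight is the number of particles \cite[Thm. 2.10]{ADK2}.

\subsection{Reduction and explosion}
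Write $D_v$ for the group spanned by the differences of half-edges at $v$, and $\ell(g)=\partial g\in\Z[E]$ for $g\in D_v$. The subcomplex
\[\widetilde S(\G)=\Z[E]\otimes\bigotimes_v(\Z\oplus D_v)\]
has the same homology as $S(\G)$ \cite[Prop. 4.9]{ADK1}. In particular, $H_0(B(\G))$ is the polynomial ring on the components of $\G$.

Let $\G_v$ be the graph obtained by exploding $v$, so that each half-edge at $v$ ends in a leaf of its own. Then $\widetilde S(\G_v)$ is the subcomplex of chains with no factor at $v$, and there results a natural exact sequence
\begin{equation}\label{eq:les}
H_i(B(\G_v))\to H_i(B(\G))\xrightarrow{\psi_v}D_v\otimes H_{i-1}(B(\G_v))\to H_{i-1}(B(\G_v)).
\end{equation}
The map $\psi_v$ extracts the terms with a factor at $v$, and the last map is $g\otimes x\mapsto\ell(g)x$. If a cycle $z$ has no factor at $v$, then $\partial(gz)=\ell(g)z$ for $g\in D_v$. Hence
\begin{equation}\label{eq:kill}
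\ell(D_v)\text{ annihilates the kernel of }\psi_v.
\end{equation}

\section{Generators and relations}\label{sec:generators}

We now describe the classes appearing in Theorem \ref{thm:two}.

\subsection{Loops, stars, and thetas}
An oriented cycle in $\G$ determines a \emph{loop cycle} $b=\sum_vb_v$ of weight $1$, where $b_v\in D_v$. For $g,g'\in D_v$, put
\[a(g,g')=\ell(g)g'-\ell(g')g.\]
When $g=h_2-h_1$ and $g'=h_3-h_1$ for distinct half-edges $h_1,h_2,h_3$, this is a \emph{star cycle} at $v$. In general, it is a sum of such. For connected $\G$, loop and star classes generate $H_1(B(\G))$ over $\Z[E]$ \cite[Prop. 5.6]{ADK1}.

Two standard relations will be needed. For $g\in D_v$ and a loop cycle $b$, we have the \emph{Q-relation}
\begin{equation}\label{eq:Q}
\ell(g)b-a(g,b_v)=\partial\bigl(g(b-b_v)\bigr).
\end{equation}
In $\Th_3$, with edges $e_0,e_1,e_2$, let $g_j$ and $g_j'$ be the differences at the two vertices with boundary $e_j-e_0$. Then we have the \emph{$\theta$-relation}
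\begin{equation}\label{eq:theta}
a(g_1,g_2)+a(g_1',g_2')=\partial(g_1g_2'-g_2g_1').
\end{equation}

A \emph{toric class} is the product of two classes, each a loop or a star, carried by disjoint subgraphs of a subdivision. A \emph{theta class} is the image of a generator of $H_2(B_3(\Th_4))\cong\Z$ under a topological embedding \cite[\S3.2]{AK}.

\subsection{Quad classes}
Suppose that $\G$ is simple. Then $B_2(\G)$ deformation retracts onto the complex whose cells are unordered pairs of disjoint closed cells of $\G$ \cite{Ab}. Thus, $H_2(B_2(\G))$ consists of the elements of $\Lambda^2H_1(\G)$ that, when expanded in oriented edges, involve only pairs of disjoint edges. These are the skew-symmetric $2$-cycles of \cite{HNT}.

\begin{definition}
Take two copies of $\K_{2,3}$, with parts $\{a,b\}$, $\{u_1,u_2,u_3\}$ and $\{c,d\}$, $\{u_1',u_2',u_3'\}$. For $0\leq j\leq 3$, form $\Q_j$ by joining $u_i$ to $u_i'$ with an edge for $i\leq j$ and identifying $u_i$ with $u_i'$ for $i>j$. Let $p_i$ be the path $a,u_i,u_i',c$ and $q_i$ the path $b,u_i,u_i',d$. A \emph{quad class} is the image under a topological embedding of
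\[\sum_{\sigma\in\Sigma_3}\operatorname{sgn}(\sigma)\,p_{\sigma(1)}\wedge q_{\sigma(2)}\in H_2(B_2(\Q_j)).\]
\end{definition}

Note that $\Q_0=\K_{3,4}$ is the non-planar example of \cite{AK}.

\begin{theorem}[{\cite[Thm. 1.2]{HNT}}]\label{thm:HNT}
The group $H_2(B_2(\G))$ is spanned by quad classes and products of two disjoint loops.
\end{theorem}

\begin{proposition}
For each $j$, Theorem \ref{thm:two} becomes false if the quad classes arising from $\Q_j$ are omitted.
\end{proposition}
\begin{proof}
The four graphs are pairwise non-homeomorphic, have first Betti number $6$, and have every edge on a cycle, so none embeds in another. It therefore suffices to show that the quad class of $\Q_j$ is not a sum of products of loops. Every cycle meets at least two of the three sets $\{u_i,u_i'\}$. Given two disjoint cycles, then, there is an $i$ such that one contains $u_i$ and the other $u_i'$. The first contains both $a$ and $b$, so the coefficient of $au_1\wedge bu_2$ in their product is $0$. In the quad class, it is $\pm1$.
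\end{proof}

\section{The second homology}\label{sec:two}

In view of Theorem \ref{thm:HNT}, the following result implies Theorem \ref{thm:two}.

\begin{proposition}\label{prop:two}
The $\Z[E]$-module $H_2(B(\G))$ is generated by toric classes, theta classes, and $H_2(B_2(\G))$.
\end{proposition}

Let $M$ be the submodule generated by these classes. We use induction on the first Betti number. Since $H_0$ is free and $H_1$ is generated by loops and stars, the K\"unneth theorem allows us to assume that $\G$ is connected. Trees are covered by \cite[Thm. 1.1]{AK}. After subdividing, we may thus assume that $\G$ is simple and has a bivalent vertex $w$ on a cycle. Let $e$ and $e'$ be the edges at $w$, and put $G=\G_w$. Then \eqref{eq:les} reads
\[H_2(B(G))\to H_2(B(\G))\xrightarrow{\psi}H_1(B(G))\xrightarrow{e-e'}H_1(B(G)).\]
The image of the first map lies in $M$ by induction, so we must show that $\psi(M)=\ker(e-e')$.

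Call a vertex $u$ of $G$ \emph{separating} if $e$ and $e'$ lie in different components of $G_u$. The first lemma is a version of the path arguments in \cite[\S5.1]{AK}.

\begin{lemma}\label{lem:stars}
A star class at $u$ lies in $\psi(M)$ if $u$ is not separating, or if its three half-edges lie in one component of $G_u$.
\end{lemma}
\begin{proof}
If $u$ is not separating, some cycle of $\G$ contains $w$ and avoids $u$. The product of this loop with the star is a toric class, which $\psi$ sends to the star class, up to sign.

In the second case, the three leaves of $G_u$ in question are joined by a tripod, with center $u'$, say. This gives a subdivided $\Th_3$ in $G$, which we call $\Th$, with essential vertices $u$ and $u'$. By \eqref{eq:theta}, our class is also a star class at $u'$, so we may assume that both $u$ and $u'$ are separating.

Choose a path in $G$ between the two leaves created from $w$, oriented so as to meet $u$ before $u'$. Its segment before $u$ avoids $\Th$, for otherwise we could pass through $\Th\setminus\{u\}$ to $u'$ and so bypass $u$. Likewise, its segment after $u'$ avoids $\Th$. These two segments extend $\Th$ to a subdivided $\Th_4$ in $\G$ containing $w$. In the explosion of this $\Th_4$ at $w$, our star class has, for each vertex, a representative with no factor at that vertex. By \eqref{eq:kill}, it is killed by $e-e'$. By exactness, it is the image under $\psi$ of a class in $H_2(B_3(\Th_4))$.
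\end{proof}

\begin{lemma}\label{lem:kernel}
Let $x\in H_1(B(G))$ be a $\Z[E]$-linear combination of star classes. If $(e-e')x=0$, then $x\in\psi(M)$.
\end{lemma}
\begin{proof}
Write $x=\sum_ux_u$, where $x_u$ is a combination of star classes at $u$. We show that each $x_u$ lies in $\psi(M)$. By Lemma \ref{lem:stars}, we may assume that $u$ is separating.

Let $P=H_0(B(G_u))$, which is the quotient of $\Z[E]$ by the $\ell(D_v)$ with $v\neq u$. By \eqref{eq:kill}, the formula $g\wedge g'\mapsto[a(g,g')]$ defines a $\Z[E]$-linear map
\[\alpha:P\otimes\Lambda^2D_u\to H_1(B(G)),\]
and $x_u=\alpha(y)$ for some $y$. Consider the Koszul complex $(P\otimes\Lambda^*D_u,\kappa)$ of the map $D_u\to P$ induced by $\ell$. The composite $\psi_u\alpha$ is $\kappa$. Moreover, $\alpha\kappa=0$, because the Koszul differential over $\Z[E]$ squares to zero.

Since $u$ is separating, $e-e'$ is nonzero in the polynomial ring $P$, so $\psi_u(x)=0$. Star cycles at other vertices are killed by $\psi_u$, and hence $\kappa(y)=0$. Now $D_u=D'\oplus D''$, where $D'$ is spanned by the differences of half-edges lying in a common component of $G_u$, and a basis of $D''$ maps to part of a system of variables for $P$. The Koszul homology in degree $2$ is therefore generated by $\Lambda^2D'$.

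It remains to show that $[a(g,g')]\in\psi(M)$ when each of $g$ and $g'$ is a difference within one component. If the two components agree, Lemma \ref{lem:stars} applies. If not, choose chains $\gamma$ and $\gamma'$ of weight $1$ in the respective components of $G_u$, with $\partial\gamma=\ell(g)$ and $\partial\gamma'=\ell(g')$. Then $a(g,g')=\partial(\gamma g'-\gamma'g-\gamma\gamma')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $R\subseteq\Z[E]$ be the subring generated by differences of edges. Then $\Z[E]=R[e]$, and the differential of $\widetilde S(G)$ is defined over $R$. Hence $H_1(B(G))=\overline H\otimes\Z[e]$, where $\overline H$ is the $R$-module generated by loop and star classes. Since $e-e'\in R$, it suffices to show that $\psi(M)$ contains every homogeneous $x\in\overline H$ killed by $e-e'$.

If $x$ has weight $1$, then $x\in\psi(H_2(B_2(\G)))$ by exactness. Suppose that the weight is larger. As $G$ is connected, $R$ is generated by the $\ell(D_v)$. So $x$ is a combination of star classes by \eqref{eq:Q}, and Lemma \ref{lem:kernel} applies.
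\end{proof}

\section{Necklaces}\label{sec:necklace}

The goal of this section is Theorem \ref{thm:necklace}. The \emph{necklace} $\N_n$ has vertices $v_1,\dots,v_n$, three edges joining $v_j$ to $v_{j+1}$ for each $j<n$, and one further edge $f$ joining $v_n$ to $v_1$. We refer to these $n$ sets of edges as bundles. Thus, $\N_2=\Th_4$, and $\N_3$ is a triangle with edge multiplicities $3,3,1$.

\begin{lemma}\label{lem:cycle}
For $n\geq2$, the group $H_n(B_{2n-1}(\N_n))$ is nonzero.
\end{lemma}
\begin{proof}
Applying \eqref{eq:theta} to the $j$th triple of edges, we obtain star cycles $a_j^-$ at $v_j$ and $a_j^+$ at $v_{j+1}$, and a chain $\theta_j$ at these two vertices, with $\partial\theta_j=a_j^+-a_j^-$. Put
\[c_j=a_1^-\cdots a_{j-1}^-\,a_j^+\cdots a_{n-1}^+,\qquad t_j=a_1^-\cdots a_{j-1}^-\,\theta_j\,a_{j+1}^+\cdots a_{n-1}^+.\]
Then $c_j$ is a cycle with no factor at $v_j$, and $\partial t_j=(-1)^{j-1}(c_j-c_{j+1})$. Let $b_1+\dots+b_n$, with $b_j\in D_{v_j}$, be a loop cycle passing through $f$. Put $m_j=\ell(b_1)+\dots+\ell(b_j)$, so that $m_n=0$. Summation by parts shows that
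\[\tau=\sum_{j=1}^nb_jc_j+\sum_{j=1}^{n-1}(-1)^jm_jt_j\]
is a cycle of degree $n$ and weight $2n-1$. It is nonzero, since the half-edge of $f$ at $v_1$ occurs with coefficient $\pm c_1$. There are no chains of degree $n+1$, so $[\tau]\neq0$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\D$ be a graph without self-loops whose vertices other than leaves are $u_1,\dots,u_n$. Suppose that each $u_j$ is joined to $\{u_1,\dots,u_{j-1}\}$ by at most three edges. Then $H_n(B_k(\D))=0$ for $k<2n$.
\end{lemma}
\begin{proof}
Let $\mathcal Z_j$ be the module of cycles in $\Z[E]\otimes D_{u_1}\otimes\dots\otimes D_{u_j}$. We show by induction that $\mathcal Z_j$ vanishes in weights below $2j$, the case $j=0$ being trivial.

Call an edge old if it is incident on one of $u_1,\dots,u_{j-1}$. Let $h_0,\dots,h_d$ be the half-edges at $u_j$, with those of old edges listed first. An element of $\mathcal Z_j$ has the form $\sum_{r\geq1}(h_r-h_0)z_r$, where $z_r\in\mathcal Z_{j-1}$ and
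\[\sum_{r\geq1}\bigl(e(h_r)-e(h_0)\bigr)z_r=0.\]
If its weight is below $2j$, then by induction we may assume that each $z_r$ has weight exactly $2j-2$. Such a cycle involves only old edges, since the coefficient of a monomial in the other edges is again a cycle. Hence $z_r=0$ whenever $e(h_r)$ is not old.

At most two terms remain, giving a relation $\ell_1z_1+\ell_2z_2=0$ with $\ell_1=e(h_1)-e(h_0)$ and $\ell_2=e(h_2)-e(h_0)$. It forces $z_1=\ell_2z$ and $z_2=-\ell_1z$, where $z\in\mathcal Z_{j-1}$ has weight $2j-3$. Thus, $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necklace}]
Let $\D\subseteq\N_n$ be an embedded graph whose components have fewer than $n$ essential vertices. Stabilization raises weight, so by Lemma \ref{lem:cycle} it suffices to show that $H_n(B_k(\D))\to H_n(B_k(\N_n))$ vanishes for $k<2n$.

If $\D$ contains a whole edge of each bundle, then one of its components contains every $v_j$, and the others are arcs. In this case, $H_n(B(\D))=0$, as $\D$ has fewer than $n$ essential vertices. Otherwise, $\D$ lies in a graph obtained from $\N_n$ by cutting each edge of some bundle at an interior point. Lemma \ref{lem:chain} applies to this graph.
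\end{proof}

\section{Bounding the weight}\label{sec:weight}

In this section, we prove Theorem \ref{thm:weight} in a form that is stable under setting a linear form to zero.

Let $A$ be a Noetherian local ring with infinite residue field. Let $P$ be a polynomial ring in $m$ variables over $A$, with linear forms $P_1$ and ideal $P_+=(P_1)$. Consider a finite family of linear maps $\ell:D_v\to P_1$ from finitely generated free $A$-modules, satisfying the following condition.
\begin{itemize}
\item[$(*)$] For every set $W$ of indices, $L_W=\sum_{v\in W}\ell(D_v)$ is a direct summand of $P_1$.
\end{itemize}
Put $C=P\otimes\bigotimes_v(A\oplus D_v)$, with $D_v$ in degree and weight $1$ and with differential determined by $\ell$. Let $C^v$ be the complex obtained by omitting $v$. The analogues of \eqref{eq:les} and \eqref{eq:kill} hold, with the same proofs. Write $T_i(C)\subseteq H_i(C)$ for the submodule of elements killed by a power of $P_+$.

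\begin{proposition}\label{prop:weight}
The module $T_i(C)$ vanishes in weights above $2i$, and $H_i(C)$ is generated in weights at most $2i$.
\end{proposition}
\begin{proof}
We use induction on $i$ and then on $m$. If $m=0$, then $H_i(C)$ is concentrated in weight $i$.

Suppose that $m>0$. Consider the proper submodules of $P_1$ among the $L_W$ (including $L_\varnothing=0$) and among the linear parts of the associated primes of $H_*(C)$. By Nakayama's lemma, they remain proper over the residue field. Choose $y\in P_1$ whose residue avoids them all. Then $P/y$ is a polynomial ring in $m-1$ variables, and $\overline C=C/yC$ again satisfies $(*)$. Moreover, $y$ acts injectively on $H_j(C)/T_j(C)$ for every $j$. We have the exact sequence
\[0\to H_i(C)/yH_i(C)\to H_i(\overline C)\to T_{i-1}(C),\]
whose last map lowers weight by one.

Let $x\in T_i(C)$ have weight above $2i$. If the $\ell(D_v)$ do not span $P_1$, then by $(*)$ some variable does not occur in the differential, and $T_i(C)=0$. So assume that they span. The image of $x$ in $T_i(\overline C)$ vanishes by induction on $m$. Hence $x=yx'$, where $x'\in T_i(C)$ has weight at least $2i$. For each $v$, the components of $\psi_v(x')$ lie in $T_{i-1}(C^v)$ and have weight at least $2i-1$, so they vanish by induction on $i$. By \eqref{eq:kill}, every $\ell(D_v)$ kills $x'$. Therefore, $x=yx'=0$.

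Since $T_{i-1}(C)$ vanishes in weights above $2i-2$, the first map in the exact sequence is an isomorphism in weights at least $2i$. For $k>2i$, the weight $k$ part of $H_i(\overline C)$ is generated by its weight $k-1$ part, by induction on $m$. The same therefore holds for $H_i(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
For a prime $p$, let $A$ be the localization of $\Z[t]$ at the prime ideal $(p)$. The complex $\widetilde S(\G)\otimes A$ satisfies $(*)$, because $L_W$ is spanned by the differences of equivalent edges for some equivalence relation. Since $A$ is faithfully flat over $\Z_{(p)}$, Proposition \ref{prop:weight} shows that $H_i(B(\G))/(E)H_i(B(\G))$ vanishes at $p$ in weights above $2i$. This holds for every $p$.
\end{proof}

\section{Telescopes}\label{sec:telescopes}

This section reduces Theorem \ref{thm:finite} to a statement of pure graph theory.

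\subsection{Definition and reduction}
A \emph{model} of $\D$ in $\D'$ consists of disjoint subtrees $T_v\subseteq\D'$, one for each vertex $v$ of $\D$, and an injection $e\mapsto e'$ from the edges of $\D$ to the edges of $\D'$ outside these trees. We require that the half-edges $h$ of $e$ correspond to the half-edges $h'$ of $e'$ in such a way that $v(h')\in T_{v(h)}$.

Given roots $\phi(v)\in T_v$, a model determines a chain map $\phi:C(\D)\to C(\D')$. Namely, $\phi(e)=e'$, and $\phi(h)$ is the sum of $h'$ and the path in $T_{v(h)}$ from the root to $v(h')$. It takes generators at $v$ to combinations of generators at vertices of $T_v$.

\begin{definition}
A \emph{telescope of length $N$} in $\G$ consists of finite edge-disjoint subgraphs $\D_1,\dots,\D_N$ and pairwise disjoint sets of vertices $Z,X_0,\dots,X_N,I_1,\dots,I_N$ with the following properties.
\begin{itemize}
\item[(T1)] The vertex set of $\D_s$ is $Z\cup X_{s-1}\cup I_s\cup X_s$. Every edge of $\G$ meeting $I_s$ lies in $\D_s$. For $0<s<N$, every edge meeting $X_s$ lies in $\D_s\cup\D_{s+1}$.
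\item[(T2)] There are disjoint paths $L_x$ in $\D_s-Z$, for $x\in X_{s-1}$, such that $L_x$ runs from $x$ to a vertex $\lambda(x)\in X_s$ and otherwise avoids $X_s$. Some edge of $\D_s$ lies on none of these paths.
\item[(T3)] For $s<N$, there is a model of $\D_s$ in $\D_{s+1}$ with $z\in T_z$ for $z\in Z$ and $\lambda(x)\in T_x$ for $x\in X_{s-1}\cup X_s$. It meets $X_{s+1}$ only in $\lambda(X_s)$.
\end{itemize}
\end{definition}

Any run of consecutive layers of a telescope is a telescope. The following two results are proved in the rest of this section and in Section \ref{sec:finding}, respectively.

\begin{proposition}\label{prop:shift}
Let $k\geq1$. If $\G$ contains a telescope of length $(k+1)8^k$, then $H_*(B_k(\G))$ is spanned by the images of $H_*(B_k(\G-f))$, as $f$ ranges over the edges.
\end{proposition}

\begin{proposition}\label{prop:find}
For every $N$, there is an $m_0$ with the following property. Every planar graph with more than $m_0$ edges, and with no bivalent vertices outside of circle components, contains a telescope of length $N$.
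\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $k\geq1$, and let $m_0$ correspond to $N=(k+1)8^k$. We alternately smooth bivalent vertices and apply the two propositions. By induction on the number of edges, $H_i(B_k(\G))$ is spanned by classes arising from planar graphs with at most $m_0$ edges. These graphs may have isolated vertices, but a configuration occupies at most $k$ of them. So we may discard all but $k$, and thicken those that remain to arcs in $\G$. Finitely many graphs result. By Theorem \ref{thm:weight}, only the values $k\leq2i$ are needed.
\end{proof}

\subsection{A pebbling lemma}
Let $N=2^d$, and let $\mathcal B=\Z[\ep_1,\dots,\ep_N]/(\ep_s^2-\ep_s)$. For $I\subseteq\{1,\dots,N\}$, call a point of $\{0,1\}^I$ \emph{admissible} if it satisfies those of the conditions
\[\ep_1=1,\qquad \ep_s\leq\ep_{s+1},\qquad \ep_N=0\]
whose indices lie in $I$. No point is admissible for the full index set. The next lemma says that this cannot be detected linearly using $d$ variables at a time. It is the Nullstellensatz lower bound for the induction principle \cite{BP}, and we give the proof by reversible pebbling \cite{dR}.

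\begin{lemma}\label{lem:design}
There is a linear map $\mu:\mathcal B\to\Z$ with $\mu(1)=1$ and the following property. If $|I|\leq d$, then $\mu$ kills every polynomial in the variables indexed by $I$ that vanishes at all admissible points of $\{0,1\}^I$.
\end{lemma}
\begin{proof}
A move on a set of positive integers either inserts or removes $1$, or inserts or removes $s+1$ when $s$ is present. Call a set $d$-reachable if it can be obtained from $\varnothing$ by moves through sets of size at most $d$. We claim that the elements of a $d$-reachable set are less than $2^d$. This is clear for $d=0$, and we proceed by induction.

Let $p>1$ be the least element of a $d$-reachable set, and run the moves backward until $p$ is first removed. The elements below $p$ start from $\varnothing$, number at most $d-1$ throughout, and finally include $p-1$. Hence $p\leq2^{d-1}$. It follows that, along any sequence of moves, at most $d-1$ elements exceed $2^{d-1}$ at one time. Shifted down by $2^{d-1}$, these elements form a $(d-1)$-reachable set, and the claim follows.

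Write $\ep_J=\prod_{s\in J}\ep_s$. Define $\mu(\ep_J)$ to be $1$ if $J$ is $d$-reachable and $0$ otherwise. A polynomial as in the statement is a combination of indicator functions of inadmissible points. It is therefore a combination of polynomials
\[(1-\ep_1)\ep_J,\qquad \ep_s(1-\ep_{s+1})\ep_J,\qquad \ep_N\ep_J\]
with all indices in $I$. The first two kinds are killed by $\mu$ because moves are reversible, and the third by the claim.
\end{proof}

\subsection{Shifting}
Fix a telescope of length $N=2^{3k}$. The edges and half-edges of $\D_s$ and the vertices in $I_s\cup X_s$ are said to have \emph{level} $s$. Other generators of $C(\G)$ have no level. Let $f$ be an edge of $\D_1$ lying on none of the paths $L_x$.

\begin{lemma}\label{lem:shift}
There is a chain map $\rho$ from the weight $k$ part of $S(\G)$ to that of $S(\G-f)\subseteq S(\G)$ with the following properties. It fixes every monomial none of whose factors has a level. In any other monomial, it alters only the factors that have a level, replacing them by generators that have a level.
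\end{lemma}
\begin{proof}
Let $\phi$ denote the chain maps determined by the models of (T3), with roots $\phi(z)=z$ for $z\in Z$ and $\phi(x)=\lambda(x)$ for $x\in X_{s-1}\cup X_s$. Define $\Phi:C(\G)\to C(\G)\otimes\mathcal B$ as follows, reading $\ep_0$ and $\ep_N$ as $0$. Generators without a level are fixed. For $g$ of level $s$, put
\[\Phi(g)=(1-\ep_s)g+\ep_s\phi(g),\]
and add the term $(\ep_s-\ep_{s-1})L_x$ if $g$ is a half-edge at a vertex $x\in X_{s-1}$.

For such a half-edge, $\partial L_x=\lambda(x)-x$ gives
\[\partial\Phi(g)=\Phi(e(g))-(1-\ep_{s-1})x-\ep_{s-1}\lambda(x)=\Phi(\partial g).\]
The other cases are immediate from (T1), so $\Phi$ is a chain map. Extend it to a map of differential graded algebras $\mathcal K(\G)\to\mathcal K(\G)\otimes\mathcal B$, and put $\rho=(1\otimes\mu)\Phi$, with $\mu$ as in Lemma \ref{lem:design} for $d=3k$. The two stated properties are clear. We must show that $\rho(g_1\cdots g_k)\in S(\G-f)$ for each monomial $g_1\cdots g_k$ of $S(\G)$.

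Let $I\subseteq\{1,\dots,N\}$ consist of the indices within distance one of the level of some $g_j$. Then $|I|\leq3k$, and $\Phi(g_1\cdots g_k)$ involves only variables indexed by $I$. We apply Lemma \ref{lem:design} to the coefficient of each monomial outside $S(\G-f)$. It thus suffices to show that $\Phi(g_1)\cdots\Phi(g_k)$ lies in $S(\G-f)$ after evaluation at any admissible point.

At such a point, a factor $g$ of level $s$ is unchanged if $\ep_s=0$. If $\ep_s=1$, then $s<N-1$, and $g$ becomes $\phi(g)$, with $L_x$ added when $g$ is a half-edge at $x\in X_{s-1}$ and $\ep_{s-1}=0$. Since $\ep_1=1$, neither $f$ nor its half-edges can appear.

It remains to check that factors at distinct vertices become combinations of generators at disjoint sets of vertices. The image of a factor at $v$ involves a vertex of $Z\cup X_0\cup X_N$ only if that vertex is $v$. This settles the case in which one of the two factors has no level. It also settles the case in which the levels differ by at least $3$, since a factor of level $s$ stays in $\D_s\cup\D_{s+1}$.

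Otherwise, the indices within distance one of the two levels form an interval. On this interval, there is a threshold $t$ such that $\ep_s=0$ for $s\leq t$ and $\ep_s=1$ for $s>t$. Assign to each vertex $v$ of the telescope the union of
\begin{itemize}
\item the vertex $v$ itself, if it lies in some $\D_s$ with $s\leq t$;
\item the path $L_v$, if $v\in X_t$; and
\item its trees $T_v$ in the models of the $\D_s$ with $t<s<N$.
\end{itemize}
By (T1)--(T3), distinct vertices receive disjoint sets. The images of our two factors lie at the sets assigned to their vertices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Divide the telescope into $k+1$ consecutive telescopes of length $8^k$, and let $\rho_0,\dots,\rho_k$ be the maps given by Lemma \ref{lem:shift}. A generator has a level in at most one of these telescopes. So, for each monomial of weight $k$, there is a $j$ such that no factor has a level in the $j$th. The other maps $\rho_l$ preserve this property, and $1-\rho_j$ kills every monomial having it. Therefore,
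\[(1-\rho_0)\cdots(1-\rho_k)=0.\]
Expanding, we express the identity as a signed sum of chain maps, each with image in some $S(\G-f)$.
\end{proof}

\section{Telescopes in planar graphs}\label{sec:finding}

We conclude by proving Proposition \ref{prop:find}. Isolated vertices play no role. Suppose, then, that there are plane graphs $\G$ as in the statement with arbitrarily many edges, no isolated vertices, and no telescope of length $N$.

We first pass to an infinite limit, in the spirit of Benjamini--Schramm \cite{BS}. We then show that the limit repeats itself toward infinity, an idea familiar from the study of ubiquity \cite{Bow}. Recall that a ray is a one-way infinite path.

\subsection{Passage to a limit}

\begin{lemma}\label{lem:limit}
There are a countable graph $G$, with compatible plane embeddings of its finite subgraphs, and a finite set $Z$ of vertices, such that
\begin{enumerate}
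\item $\Omega=G-Z$ is connected and has exactly one end;
\item every vertex of $\Omega$ has finite valence different from $2$ in $G$; and
\item $G$ has no telescope of length $N$ whose sets $X_s$ and $I_s$ lie in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\G$ be one of our graphs, with $m$ edges. For a set $W$ of vertices, a \emph{$W$-bridge} $U$ is either an edge with both ends in $W$, or a component $U^\circ$ of $\G-W$ together with all incident edges. Its \emph{attachments} are its vertices in $W$.

For every $\delta>0$, there is an $M(\delta)$, independent of $\G$, such that some set $W$ with $|W|\leq\delta m$ has all of its bridges of at most $M(\delta)$ edges. Indeed, by Lipton--Tarjan \cite{LT}, deleting $O(n/\sqrt r)$ vertices from a planar graph on $n$ vertices leaves components with at most $r$ vertices, and we may also delete all vertices of valence above $4/\delta$.

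Fix a sequence with $\delta_{j+1}\leq\delta_j/2$, to be specified below. Taking unions of the sets just described, we obtain $W_1\supseteq W_2\supseteq\cdots$ with $|W_j|\leq2\delta_jm$, such that $W_j$-bridges have at most $M_j=M(\delta_j)$ edges. Any $N$ bridges that have the same attachments and are isomorphic relative to them form a telescope, with every $X_s$ empty. Hence at most $c_j$ of the $W_j$-bridges share a set of attachments, where $c_j$ depends only on $M_j$ and $N$.

For $j<l$, call a $W_j$-bridge $U$ \emph{$l$-bad} if one of the following holds.
\begin{itemize}
\item[(a)] It has at least three attachments in $W_l$.
\item[(b)] It has at most two attachments, all in $W_l$.
\item[(c)] The $W_l$-bridge $U'$ containing $U$ has three attachments such that every path in $U'$ between two of them, with inner vertices in $U'^\circ$, meets $U^\circ$.
\end{itemize}
We count these bridges using a consequence of Euler's formula. If disjoint connected subgraphs of $\G-W_l$ are adjacent to $a_1,a_2,\ldots\geq3$ vertices of $W_l$, then $\sum(a_r-2)\leq2|W_l|$. In particular, at most $2|W_l|$ bridges satisfy (a). The pairs occurring as attachment sets in (b) are the edges of a simple planar graph on $W_l$, so at most $c_j(4|W_l|+1)$ bridges satisfy (b).

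For (c), suppose that $U'$ has $a\geq3$ attachments. Keep one edge of $U'$ at each attachment, contract each $U^\circ\subseteq U'^\circ$ to a point, and take a minimal subtree containing the attachments. This tree has $a$ leaves, and each $U$ satisfying (c) is a vertex of valence at least $3$ in it. There are thus at most $a-2$ such $U$ in $U'$, and at most $2|W_l|$ in all.

Choose $\delta_l$ recursively so that $\sum_{j<l}8\delta_lM_j(1+c_j)\leq2^{-l}$. For fixed $J$, the $l$-bad $W_j$-bridges with $j<l\leq J$ then contain at most $m/2+O_J(1)$ edges. So, for large $m$, some edge lies in none of them. Let $U_1\subseteq\dots\subseteq U_J$ be the bridges containing this edge. As plane graphs with the subsets $W_1,\dots,W_J$ marked, such chains fall into finitely many isomorphism classes. K\"onig's lemma yields an infinite chain $U_1\subseteq U_2\subseteq\cdots$, each finite part of which occurs in this way in one of our graphs.

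Let $G=\bigcup_jU_j$, and let $Z$ be the set of vertices lying in every $W_l$. The failure of (a) gives $|Z|\leq2$. The failure of (a) and (b) shows that each $U_j$ has an attachment outside $W_{j+1}$. So $\Omega=\bigcup_jU_j^\circ$ is infinite and connected. A vertex of $U_j^\circ$ has the same edges in $G$ as in the finite graph, which gives (2) and (3).

Suppose that $\Omega$ has three ends. Then $\Omega-U_j^\circ$ has three infinite components for some $j$. For large $l$, each of them meets $U_l^\circ$ and therefore contains an attachment of $U_l$, so that $U_j$ satisfies (c). Hence $\Omega$ has at most two ends. After deleting a finite set from $\Omega$, some component has exactly one end. We add this finite set to $Z$ and discard the other components.
\end{proof}

We will contradict (3) by constructing a telescope in $G$.

\subsection{Cuts and layers}
Fix a finite, connected, nonempty set $F_0$ of vertices of $\Omega$, to be enlarged later. We may assume that it contains all neighbors of those vertices of $Z$ that have only finitely many neighbors in $\Omega$. These vertices will not meet our telescope, and we remove them from $Z$ and from $G$.

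For a finite set $X\subseteq\Omega$, write $O_X$ for the infinite component of $\Omega-X$. We say that $X$ is \emph{beyond} a set $F$ if $F$ is disjoint from $X\cup O_X$. A \emph{cut} is a finite set $X$ beyond $F_0$ with two properties. First, each vertex of $X$ has a neighbor in the component of $\Omega-X$ containing $F_0$. Second, there are disjoint rays starting at the vertices of $X$ and otherwise lying in $O_X$.

There are cuts beyond every finite set $F$. Indeed, assume that $F$ is connected and contains $F_0$, and let $X$ be a smallest set meeting every ray that starts in $F$ or at a neighbor of $F$. By Menger's theorem and K\"onig's lemma, there are $|X|$ disjoint such rays. Each meets $X$ once and then stays in $O_X$. Since $O_X$ contains no vertex or neighbor of $F$, the set $X$ avoids $F$. The two parts of these rays give the two required properties.

Let $G_X$ be the subgraph with vertex set $Z\cup X\cup O_X$ consisting of the edges with an end in $O_X$. For a cut $X$ beyond a cut $Y$, the \emph{layer} $\D(Y,X)$ is the finite graph $G_Y-O_X$. A system of disjoint rays from $Y$ in $G_Y-Z$, stopped upon reaching $X$, determines paths $L_y$ and an injection $\lambda:Y\to X$.

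\begin{definition}
The layer $\D(Y,X)$, with its paths, \emph{advances} if there are disjoint rays $R_x$ in $G_X-Z$ starting at the vertices $x\in X$, and a model of $\D(Y,X)$ in $G_X$, such that
\begin{itemize}
\item $z\in T_z$ for $z\in Z$, and $\lambda(y)\in T_y$ for $y\in Y$; and
\item for $x\in X$, the tree $T_x$ contains a vertex of $R_x$ after which $R_x$ avoids the model.
\end{itemize}
\end{definition}

Suppose that $\D(Y,X)$ advances. Choose a cut $X'$ beyond $X$, the model, the initial segments of the rays up to the vertices just mentioned, and at least one vertex of $O_X$. Use the $R_x$ to define the paths in $\D(X,X')$, and prolong each $T_x$ along $R_x$ to $X'$. The two layers then satisfy (T3), and successive layers always satisfy (T1). The chosen vertex of $O_X$ is not bivalent, so it has an edge lying on none of the paths, as (T2) requires.

It therefore suffices to show that this process can be continued indefinitely. There are two cases.

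\begin{lemma}\label{lem:thin}
Suppose that the number of disjoint rays in $\Omega$ is bounded, and fix a largest family of disjoint rays. Every layer beyond a suitable finite set, with its paths taken along these rays, advances along these rays.
\end{lemma}
\begin{proof}
Let $r$ be the number of rays, and assume that they start in $F_0$. A cut meets each of them and has at most $r$ vertices, so it meets each exactly once. Every layer thus has $2r+|Z|$ distinguished vertices, which are canonically labeled.

By the labeled graph minor theorem \cite[1.7]{RS}, in every infinite sequence of such labeled graphs, some term has a model in a later term, with the tree of each labeled vertex containing the vertex of the same label. Say that a layer recurs if it has such models in layers beyond every finite set. All layers beyond some finite set recur. Otherwise, choosing non-recurring layers successively far enough out, we would obtain a sequence contradicting the theorem.

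Given a recurring layer $\D(Y,X)$, take a model of it in a layer beyond $X$. Prolong the trees $T_y$, for $y\in Y$, backward along the rays to $X$. This model has the required properties.
\end{proof}

\begin{lemma}\label{lem:thick}
Suppose that $\Omega$ contains arbitrarily many disjoint rays. For a suitable choice of $F_0$, every layer advances.
\end{lemma}
\begin{proof}
We show that every layer can be drawn in an annulus or a rectangle, and that arbitrarily fine grids of the same shape lie beyond it.

\emph{Step 1: the surface.} Thicken $\Omega$ to a surface using the plane embeddings, and cap each compact boundary component with a disk. The resulting surface $\Sigma$ has genus zero, one end, and no compact boundary component. Hence it is a plane or a closed half-plane.

Each edge from $\Omega$ to $Z$ leaves the thickening through its boundary. If an edge at $z\in Z$ leaves through a compact boundary component, then by planarity so does every edge from $\Omega$ to $z$. This is impossible, since there are infinitely many. So all edges from $\Omega$ to $Z$ leave through $\partial\Sigma$, and $Z$ is empty if $\Sigma$ is a plane.

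If $\Sigma$ is a half-plane, divide the line $\partial\Sigma$ into two halves at a point $p$ on the thickening of a vertex. By planarity, the edges to two different vertices of $Z$ cannot alternate along $\partial\Sigma$. So at most one vertex $z_-$ receives infinitely many edges through the left half, and at most one vertex $z_+$ through the right half. These may coincide, and we ignore either one if it does not exist. Enlarge $F_0$ to contain the vertex at $p$ and the ends in $\Omega$ of the finitely many other edges to $Z$.

Let $Y$ be a cut. Choose a tree in the component of $\Omega-Y$ containing $F_0$, and join each vertex of $Y$ to it by one edge. In the half-plane case, join it to $p$ as well. Removing a thin neighborhood of this tree from $\Sigma$ leaves $J\times[0,\infty)$, where $J$ is a circle or an interval. The graph $G_Y$ is properly drawn there, with $Y$ on the bottom and with the edges to $z_-$ and $z_+$ ending on the left and right sides. In particular, disjoint rays have a cyclic or linear order at infinity.

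\emph{Step 2: the grid.} Fix a layer $\D=\D(Y,X)$, and let $M$ be large in terms of the size of $\D$. Some cut $X'$ beyond $X$ has at least $M$ vertices. Follow disjoint rays from $X$ as far as $X'$, and continue along disjoint rays from $X'$. Together with unused rays from $X'$, this gives $M$ disjoint rays $R^1,\dots,R^M$ in $G_X-Z$, including a ray $R_x$ from each $x\in X$. Number them in their order at infinity.

The cells of $\Sigma$ are compact and locally finite. So, for large $t$, the curve $J\times\{t\}$ can be pushed to a walk in $\Omega$ avoiding any given finite set. This walk crosses each sector between consecutive rays. It therefore contains a path between those two rays that meets no other ray. Starting such a curve at a distant edge to $z_-$, we likewise obtain a path from $z_-$ to $R^1$, and similarly one from $R^M$ to $z_+$.

Choose such paths one at a time and row by row, each further out than all earlier ones. Contracting segments of the rays, we obtain a model in $G_X$ of a grid with $M$ columns and arbitrarily many rows. Its columns are initial segments of the rays. It is cylindrical if $J$ is a circle. If $J$ is an interval, its first and last columns are joined in every row to $z_-$ and $z_+$.

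\emph{Step 3: the model.} After a homeomorphism of $J\times[0,\infty)$, the layer $\D$ lies below height $1$, and the rays $R_x$ are vertical above that height. This gives a drawing of $\D$ in $J\times[0,1]$, with $Y$ on the bottom and with each $x\in X$ prolonged to the top, in the order of the $R_x$. The rays $L_y\cup R_{\lambda(y)}$ are disjoint, so the order of $Y$ along the bottom is the order of the columns $R_{\lambda(y)}$.

Any such drawing can be traced in a sufficiently fine grid, with the edges that end on the sides running to $z_\pm$. There are finitely many drawings of $\D$ up to homeomorphism, so the number of columns required depends only on the size of $\D$. Using additional rows, we may shift the bottom and top vertices to any prescribed columns having the correct order. We place $y\in Y$ at the start of the column $R_{\lambda(y)}$ and $x\in X$ at the top of the column $R_x$. The resulting model shows that $\D$ advances.
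\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:find}]
Begin with a layer sufficiently far out, and apply Lemma \ref{lem:thin} or Lemma \ref{lem:thick} repeatedly. After discarding the initial layer, we obtain a telescope of length $N$ in $G$ with every $X_s$ and $I_s$ in $\Omega$. This contradicts Lemma \ref{lem:limit}(3).
\end{proof}

\end{document}
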